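\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Oh}{\widehat O}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CONGEST}{\textsf{CONGEST}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\df}{def}

\title{Distributed Santa Claus:\\ A Constant Approximation via Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

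\begin{abstract}
The Santa Claus problem asks for an assignment of gifts to children that maximizes the smallest value any child receives. De Vos et al.\ recently stated an $O(\log n/\log\log n)$-approximation in $\Oh(\sqrt n+D)$ rounds of the \CONGEST{} model and asked for a better factor. We lower the factor to $17$. Our algorithm needs $\Ot(\sqrt n+D)$ rounds and polylogarithmically many bipartite matching computations. We show that these computations can be delegated to \emph{any} algorithm that approximates Santa Claus within \emph{any} finite factor. Thus the earlier theorem, used as a black box, implies a $17$-approximation in the same $\Oh(\sqrt n+D)$ rounds.

We also point out a gap in the proof of that theorem, which we do not close. We therefore prove three upper bounds that do not depend on it. A $17$-approximation takes $\Oh(n^{3/4}+n^{7/10}D^{1/5}+\sqrt{nD})$ rounds. The same guarantee for all but $\sqrt n$ children takes $\Ot(\sqrt n+D)$ rounds. A feasible solution of the Santa Claus LP can be rounded with constant loss in $\Oh(\sqrt n+D)$ rounds. Finally, we show that every factor below $2$ requires $\Omega(n/\log^3n)$ rounds.
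\end{abstract}

\tableofcontents

\section{Introduction}

Many global optimization problems require about $\sqrt n+D$ rounds in a bandwidth-restricted network with $n$ nodes and diameter $D$, even if a very poor approximation is acceptable~\cite{DasSarma}. For such a problem, one would like to know how much more a \emph{good} approximation costs. We study this question for the Santa Claus problem~\cite{BS}, which de Vos et al.~\cite{source} brought to the distributed setting.

The input is a connected bipartite graph $G=(\cC\cup\cG,E)$ of children and gifts, with gift values $1/\poly n\le v_g\le\poly n$. An \emph{assignment} gives each gift to at most one adjacent child. Its \emph{value} is the minimum, over all children, of the total value that the child receives. The best value is $\OPT$, and an $\alpha$-approximation is an assignment of value at least $\OPT/\alpha$.

\subsection{Our Contribution}

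We work in the \CONGEST{} model. The network is $G$ itself, each edge carries $O(\log n)$ bits per round, and local computation is unrestricted.\footnote{We use this freedom: in Section~\ref{sec:solver}, a child inspects quasi-polynomially many sets. Throughout, $\Ot$ hides factors $\polylog n$ and $\Oh$ hides factors $n^{o(1)}$. All algorithms are randomized, w.h.p.\ means with probability $1-1/\poly n$, and $n$ is sufficiently large.} De Vos et al.\ show that any approximation takes $\widetilde\Omega(\sqrt n+D)$ rounds. Their main theorem states that an $O(\log n/\log\log n)$-approximation can be computed w.h.p.\ in $\Oh(\sqrt n+D)$ rounds.

\paragraph{Distributed Hardness.}
A constant loss is unavoidable in truly sublinear time.

\begin{theorem}\label{thm:lower}
Computing an $\alpha$-approximation for any $\alpha<2$ requires $\Omega(n/\log^3n)$ rounds, even if $D=O(\log\log n)$ and all values are $1$ or $2$.
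\end{theorem}

\paragraph{A Constant Approximation.}
Our main result is that a constant loss suffices, at the price of computing matchings.

\begin{theorem}\label{thm:main}
A $17$-approximation can be computed w.h.p.\ using $\Ot(\sqrt n+D)$ rounds and $\polylog n$ maximum matching computations on subgraphs of $G$.
\end{theorem}

Some form of matching is necessary: for unit values, any approximation must find a matching that covers all children whenever one exists. We show that this special case is the whole difficulty.

\begin{theorem}\label{thm:boost}
Let $\kappa\ge1$ be a non-decreasing function. Suppose that some algorithm achieves a finite approximation factor w.h.p.\ in $\kappa(n)(\sqrt n+D)$ rounds, even just for unit values. Then a $17$-approximation can be computed w.h.p.\ in $\Ot(\kappa(O(n))^2(\sqrt n+D))$ rounds. In particular, the main theorem of~\cite{source} implies a $17$-approximation in $\Oh(\sqrt n+D)$ rounds.
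\end{theorem}

\paragraph{Unconditional Round Complexities.}
The last sentence of Theorem~\ref{thm:boost} is conditional. The proof in~\cite{source} needs a stronger guarantee than its LP solver provides (see Appendix~\ref{app:gap}). A repair would find bipartite perfect matchings in $\Oh(\sqrt n+D)$ rounds, which to our knowledge is open, and we do not provide one. The following bounds do not rely on that step.

\begin{theorem}\label{thm:uncond}
Each of the following can be computed w.h.p.
\begin{enumerate}
\item[(a)] A $17$-approximation, in $\Oh(n^{3/4}+n^{7/10}D^{1/5}+\sqrt{nD})$ rounds.
\item[(b)] An assignment in which all but $\sqrt n$ children receive at least $\OPT/17$, in $\Ot(\sqrt n+D)$ rounds.
\item[(c)] Given a feasible solution of the Santa Claus LP~\eqref{eq:lp} with target $T$, an assignment of value at least $T/17$, in $\Oh(\sqrt n+D)$ rounds.
\end{enumerate}
\end{theorem}

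The bound in (a) is sublinear whenever $D\le n^{1-\Omega(1)}$. Part (c) improves the global rounding of~\cite{source} from a loss of $O(\log n/\log\log n)$ to a constant, in the same number of rounds.

\subsection{Technique in a Nutshell}

\paragraph{Computing a Fractional Solution.}
Call a gift big if it satisfies a child on its own. We replace the small gifts by randomly sampled unit \emph{tokens}, so that a child needs either one big gift or a \emph{bundle} of $\Theta(\log n)$ tokens. A fractional solution may overuse tokens slightly, but it must be exact on the big gifts. We therefore average integral solutions, in each of which every child is matched to a big gift or buys a cheap bundle. Prices rise with every purchase. Sampling the available bundles lets us make the purchases in few parallel steps.

\paragraph{Computing an Integral Gift Assignment.}
As in~\cite{BS,source}, we form clusters in which all children but one can get a big gift. Each cluster must then select one bundle. An independent selection may use a token $\Theta(\log n/\log\log n)$ times, which is the loss in~\cite{source}. We ask only that the tokens of each selected bundle are used a constant number of times \emph{on average}. By the Cauchy--Schwarz inequality, this already implies a Hall-type condition for the small gifts. A single resampling process achieves it.

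\paragraph{From Any Approximation to a Constant One.}
Our solver needs matchings that miss few children, whereas a Santa Claus algorithm helps only if no child has to be missed. We add spare gifts and connect them to the unmatched children by long alternating paths. The network lacks the bandwidth to carry these paths. However, information crosses them so slowly that their messages can be recomputed instead of sent.

\subsection{Related Work and Other Approaches}

\paragraph{Sequential Santa Claus Approximations.}
Feige~\cite{Feige} proved a constant integrality gap by iterating the Lov\'asz Local Lemma, and Haeupler, Saha and Srinivasan~\cite{HSS} made the proof algorithmic. Sampling gifts while preserving Hall's condition comes from Feige's work. Bamas, Garg and Rohwedder~\cite{BGR} also select configurations with bounded total intersection. Local search gives a $(4+\eps)$-approximation~\cite{DRZ,CM}, the integrality gap of the configuration LP is at most $3.4$~\cite{BH}, and factors below $2$ are NP-hard~\cite{BD}. We do not improve these sequential bounds.

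\paragraph{Distributed LP Solvers and Matching.}
Mixed packing and covering LPs can be solved approximately in \CONGEST~\cite{source,BGW}. We use such a solver only where its error is harmless. Exact bipartite matching takes $\Ot(n)$ rounds~\cite{AKO}. Blikstad et al.~\cite{BJMY} obtain sublinear bounds for moderate diameter by following a scheme of Assadi et al.~\cite{AJJST}: compute a very good approximate matching, then augment one path at a time. The matching routine behind Theorem~\ref{thm:uncond}(a) is this scheme combined with the recent fractional algorithm of Cohen and Roghani~\cite{CR}. We claim no novelty for that routine.

\paragraph{Other Ingredients.}
Our resampling analysis uses the witness trees of Moser and Tardos~\cite{MT}. Resampling a random subset of the responsible variables is an idea of Harris and Srinivasan~\cite{HS}. The prices follow Garg and K\"onemann~\cite{GK}, and the sampling argument is in the spirit of Clarkson~\cite{Clarkson}. The simulation of long paths turns the lower bound technique of~\cite{DasSarma} into an algorithm.

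\subsection{Future Directions}

By Theorem~\ref{thm:boost}, a $17$-approximation takes $\Oh(\sqrt n+D)$ rounds if and only if finding a matching that covers all children does. Deciding this is the main question left open. It also remains to locate the best factor achievable in truly sublinear time on networks of small diameter. It lies between $2$ and $17$.

\subsection{Outline}

Section~\ref{sec:select} presents the resampling process, which does not refer to gifts. Section~\ref{sec:santa} gives the approximation algorithm and Section~\ref{sec:lower} the lower bound. Section~\ref{sec:solver} computes the fractional solution, and Section~\ref{sec:match} supplies the matchings it needs.

\section{Selecting Bundles via Resampling}\label{sec:select}

Consider at most $n$ \emph{groups}. Each has a list of $h$ sets of size $m$, possibly with repetitions, over a universe of size $\poly n$. Suppose that every element lies in at most $\rho h$ list entries, where $\rho=2.05$. Let $\Gamma$ be the graph in which two groups are adjacent if their lists share an element. Its degrees are at most $\Delta_\Gamma=\lceil\rho h^2m\rceil$.

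\begin{lemma}[Bundle Selection]\label{lem:select}
In $O(\Delta_\Gamma^2\log n)$ rounds on $\Gamma$, with messages of $\poly(h,m,\log n)$ bits, each group $i$ can select a list entry $B_i$ such that w.h.p.
\[
\sum_{j\ne i}|B_i\cap B_j|\le 7.4\,m\qquad\text{for all }i.
\]
\end{lemma}

\subsection{Algorithm}

Let $w(B,B')=|B\cap B'|/m\in[0,1]$ and $Z=7.4\cdot6.4\cdot5.4\cdot4.4$. An \emph{event} $e=(i;j_1,\dots,j_4)$ consists of an \emph{owner} $i$ and an ordered tuple of four distinct neighbors of $i$. Its \emph{weight} under the current selection is
\[
\omega(e)=\frac1Z\prod_{a=1}^4w(B_i,B_{j_a}).
\]
A \emph{draw} of group $i$ sets $B_i$ to a uniformly random list entry and sets a \emph{budget} $b_i$ to $1$. Initially, every group draws.

The groups then take turns. In a turn of $i$, an event owned by $i$ is \emph{fresh} if this is the first turn of $i$, or if one of its five groups has drawn since the previous turn of $i$ began. Group $i$ \emph{tests} its fresh events one by one as follows.
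\begin{itemize}
\item With probability $\min\{1,\omega(e)/b_i\}$, the event \emph{fires}. Its five groups draw again and the turn ends.
\item Otherwise, $b_i$ decreases by $\omega(e)$. Note that it stays positive.
\end{itemize}
The budget forces a firing when the overlap is too large. At the same time, it keeps the probability of each particular firing below its weight.

To schedule the turns, we color $\Gamma^2$ properly with $2\Delta_\Gamma^2+1$ colors. This takes $O(\log n)$ random trials w.h.p. A \emph{sweep} lets the color classes take their turns in order. Groups of one color have disjoint closed neighborhoods, so we may regard all turns as sequential. We perform $r=\Theta(\log n)$ sweeps.

\subsection{Proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
\emph{Step 1: A sweep without firings certifies success.}
After a turn of $i$ without a firing, every event owned by $i$ has been tested with the current draws of its five groups. This is clear for fresh events, and it follows from the previous turn for the others. All these weights were subtracted from the current budget of $i$, so they sum to less than $1$. If $\sum_{j\ne i}w(B_i,B_j)>7.4$, then summing over $j_4,\dots,j_1$ and using $w\le1$ shows that they sum to at least $Z/Z=1$. Hence it suffices to show that w.h.p.\ nothing fires in sweep $r$.

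\emph{Step 2: Witness trees.}
The \emph{witness tree} of a firing has that firing as its root. Scan the earlier firings backwards in time. Whenever one shares a group with a node of the tree, attach it below a deepest such node. Nodes are labeled by their events.

If two nodes share a group, the earlier one is strictly deeper. Moreover, every earlier firing that shares a group with a node is in the tree. So siblings are disjoint, and a node containing group $l$ uses the $(k+1)$-st draw of $l$, where $k$ is the number of deeper nodes containing $l$. Thus the labeled tree prescribes five draws for each node, and no draw is prescribed twice.

Only fresh events fire. Hence a firing in sweep $s\ge2$ shares a group with an earlier firing in sweep $s-1$ or $s$. By induction, the witness tree of a firing in sweep $r$ has at least $r$ nodes.

\emph{Step 3: The probability of a tree.}
Let $q(e)$ be the expectation of $\omega(e)$ under independent draws. We claim that a fixed tree with labels $e_u$ occurs with probability at most $\prod_uq(e_u)$.

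Fix in advance the outcomes of all draws of all groups. Let $\omega_u$ be the weight of $e_u$ under its prescribed draws. The \emph{test of $u$} is the test of $e_u$ with these draws, and it happens at most once. Call $u$ \emph{pending} as long as its test has not happened and the prescribed draw of its owner has not been replaced. Define
\[
X_u=\begin{cases}\omega_u/b&\text{if $u$ is pending},\\ 1&\text{if the test of $u$ has fired},\\ 0&\text{otherwise},\end{cases}
\]
where $b$ is the budget of the owner's prescribed draw, or $1$ if that draw is not yet in use.

Consider any test, with weight $\omega$ and budget $b$. Its owner's current draw is the prescribed owner's draw of at most one pending node $u$. If this is the test of $u$, the new expectation of $X_u$ is $\min\{1,\omega_u/b\}$. Otherwise, it is $0$ if $\omega\ge b$, and $(1-\omega/b)\,\omega_u/(b-\omega)=\omega_u/b$ if $\omega<b$. All other variables stay the same or drop to $0$. Therefore $\prod_uX_u$ is a non-negative supermartingale. It starts at $\prod_u\omega_u$ and ends at $1$ if the tree occurs. The claim follows by averaging over the draws, since different nodes use different draws.

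\emph{Step 4: Summing over trees.}
Under independent draws, every fixed set $B$ of size $m$ satisfies $\sum_j\E\,w(B,B_j)\le\rho$. So the events owned by a group $l$ have total $q$-value at most $\rho^4/Z$. The same holds for the events with $j_a=l$: sum first over the other three neighbors given $B_i$, and then over $i$ given $B_l$. With $\sigma=1.04$, we get
\begin{equation}\label{eq:lll}
\sum_{e\ni l}\sigma q(e)(5/4)^5\le\frac{5\sigma\rho^4(5/4)^5}{Z}<0.2491<\frac14 .
\end{equation}
Let $F_k(e)$ be the sum of $\prod_u\sigma q(e_u)$ over all possible witness trees with root $e$ and depth at most $k$. The subtrees below the root have disjoint roots that meet $e$, so they can be charged to distinct groups of $e$. Hence
\[
F_{k+1}(e)\le\sigma q(e)\prod_{l\in e}\Bigl(1+\sum_{e'\ni l}F_k(e')\Bigr),
\]
where we allow in $F_k$ all labeled trees in which siblings are disjoint and meet their parent. By induction and~\eqref{eq:lll}, $F_k(e)\le\sigma q(e)(5/4)^5$ for all $k$, and so $\sum_eF_k(e)\le n/4$. By Step~3, a tree with at least $r$ nodes occurs with probability at most $\sigma^{-r}n/4$.
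\end{proof}

\section{Distributed Santa Claus}\label{sec:santa}

From now on, $\eps=10^{-3}$ and $\alpha=16.9$. Given a target $T>0$, the \emph{big} gifts are $\cB=\{g:v_g\ge T/\alpha\}$ and the \emph{small} gifts are $\cS=\cG\setminus\cB$. All operations on trees and paths use Lemma~\ref{lem:forest} and take $\Ot(\sqrt n+D)$ rounds.

\subsection{Santa Claus LP and Tokens}

For a fractional matching $x$ between $\cC$ and $\cB$, let $p_c=1-\sum_bx_{cb}$. The Santa Claus LP of~\cite{DRZ}, as used in~\cite{source}, asks for such an $x$ and for values $y_{cs}$ on the edges to small gifts with
\begin{equation}\label{eq:lp}
\sum_sv_sy_{cs}\ge Tp_c,\qquad 0\le y_{cs}\le p_c,\qquad\sum_cy_{cs}\le1 .
\end{equation}
As there, we assume that the entries of a given solution have $O(\log n)$ bits.

Let $m=\Theta(\log n)$ with a sufficiently large constant, and let $a_s=(1+\eps)mv_s/T$. Independently, each small gift $s$ creates $\lfloor a_s\rfloor$ \emph{tokens}, plus one more with probability $a_s-\lfloor a_s\rfloor$. Let $n_s\le m$ be its number of tokens. A \emph{bundle} of a child is a set of $m$ tokens of adjacent gifts. For $X\subseteq\cC$, let $N(X)$ be the set of small gifts adjacent to $X$. Put
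\[
\beta=\frac{T}{8.4(1+\eps)^2}.
\]

\begin{lemma}[Tokens]\label{lem:tokens}
\begin{enumerate}
\item For every fixed $z\in[0,1]^{\cS}$ with $\sum_sv_sz_s\ge T$, w.h.p.\ $\sum_sn_sz_s\ge m$.
\item W.h.p., every $X\subseteq\cC$ with $\sum_{s\in N(X)}n_s\ge m|X|/8.4$ satisfies $\sum_{s\in N(X)}v_s\ge\beta|X|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both token counts are sums of independent variables in $[0,1]$, one per potential token. The first has mean at least $(1+\eps)m$, so a Chernoff bound applies. If $N(X)$ has value below $\beta|X|$, then its token count has mean below $m|X|/(8.4(1+\eps))$. It thus reaches $m|X|/8.4$ with probability $e^{-\Omega(m|X|)}$. A union bound over the at most $n^k$ sets of each size $k$ finishes the proof.
\end{proof}

\begin{definition}
A \emph{token solution} consists of a fractional matching $x$ between $\cC$ and $\cB$ whose support is a forest, and a distribution $\mu_c$ over the bundles of each child $c$ with $p_c>0$, such that
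\[
\sum_cp_c\Pr_{B\sim\mu_c}[t\in B]\le1.01\qquad\text{for every token }t.
\]
Each child knows its own part of the solution.
\end{definition}

\subsection{Computing an Integral Gift Assignment}

\subsubsection{Big Gift Clustering}

The next lemma is due to Bansal and Sviridenko~\cite{BS}, and its distributed form to~\cite{source}. We include the short proof.

\begin{lemma}[Clusters]\label{lem:clusters}
Given a token solution, in $\Ot(\sqrt n+D)$ rounds we can cover $\cC$ by disjoint trees of children and big gifts, each of one of two kinds.
\begin{enumerate}
\item All children can be matched within the tree.
\item The tree is a \emph{cluster}: its children satisfy $\sum_cp_c\ge1/2$, and after removing any one of them, the others can be matched within the tree.
\end{enumerate}
These matchings can be computed in the same number of rounds.
\end{lemma}
\begin{proof}
Root each tree of the support at a child. Every gift keeps the edge to its parent and a heaviest downward edge, if it has one. Its other edges have value at most $1/2$ and are deleted. Now all gifts have degree one or two.

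If a resulting tree has a gift of degree one, root it there and match each child to its parent. Otherwise, a tree with $k$ children has $k-1$ gifts. Rooting it at any child matches all other children to their parents. Only the child that was topmost in the original rooting can have lost an edge. Hence the children of the tree satisfy $\sum_c\sum_bx_{cb}\le(k-1)+1/2$.
\end{proof}

\subsubsection{Small Gift Assignment}

We use two known algorithms.

\begin{lemma}[\cite{BGW}]\label{lem:mpc}
Given a feasible system $Py\le p$, $Cy\ge c$, $y\ge0$ of size $\poly n$ with non-negative coefficients, one can find $y\ge0$ with $Py\le(1+\eps)p$ and $Cy\ge c$ in $\polylog n$ rounds on its variable-constraint graph.
\end{lemma}

\begin{lemma}[\cite{LPP}]\label{lem:short}
In a bipartite network, a matching without augmenting paths of length at most $k$ can be computed w.h.p.\ in $\poly(k,\log n)$ rounds.
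\end{lemma}

\begin{lemma}[Integral Assignment]\label{lem:round}
Suppose that Lemma~\ref{lem:tokens}(2) holds. Given a token solution, we can w.h.p.\ compute an assignment of value at least $T/\alpha$ in $\Ot(\sqrt n+D)$ rounds.
\end{lemma}
\begin{proof}
\emph{Step 1: Selecting one child per cluster.}
Each cluster independently samples a list of $h=\Theta(\log n)$ entries. An entry is a child $c$ of the cluster, chosen with probability proportional to $p_c$, together with a bundle from $\mu_c$. To sample, the cluster computes prefix sums of the $p_c$ and its root broadcasts random numbers. A child is chosen with probability at most $2p_c$. Hence a token lies in at most $2.02h$ entries in expectation, and w.h.p.\ every token lies in at most $2.05h$.

We apply Lemma~\ref{lem:select} with the clusters as groups. To simulate a round on $\Gamma$, each root broadcasts its messages in its cluster, the listed children exchange them through the gifts of their bundles, and the roots collect the results. Every cluster and every gift handles $\polylog n$ bits, so this takes $\Ot(\sqrt n+D)$ rounds.

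Let $W$ be the set of children of the selected entries, and let $B_c$ be their bundles. By Lemma~\ref{lem:clusters}, all children outside $W$ get a big gift.

\emph{Step 2: Hall's condition.}
Let $X\subseteq W$ be non-empty, and let $k_t$ be the number of bundles $B_c$ with $c\in X$ that contain token $t$. Then
\[
\sum_tk_t=m|X|\qquad\text{and}\qquad\sum_tk_t^2=\sum_{c,c'\in X}|B_c\cap B_{c'}|\le8.4\,m|X| .
\]
By Cauchy--Schwarz, at least $m|X|/8.4$ tokens have $k_t>0$. So $N(X)$ has value at least $\beta|X|$. By the max-flow min-cut theorem, the small gifts can be divided fractionally so that every child of $W$ gets value $\beta$. After scaling, Lemma~\ref{lem:mpc} yields $y\ge0$ with $\sum_cy_{cs}\le1$ for all $s$ and $\sum_sv_sy_{cs}\ge\beta/(1+\eps)$ for all $c\in W$.

\emph{Step 3: Rounding the small gifts.}
We use the slots of Shmoys and Tardos~\cite{ST}, slightly enlarged. Each $c\in W$ lines up intervals of lengths $y_{cs}$ in order of non-increasing $v_s$. It cuts the line into \emph{slots} of length $1+\eps$ and one shorter final piece. A slot is adjacent to the gifts whose intervals overlap it. Each interval overlaps at most two slots, so $G$ simulates this graph with constant overhead.

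Any $k$ slots have at least $(1+\eps)k$ neighbors. Hence the set of slots that alternating paths reach from an unmatched slot grows by a factor $1+\eps$ every two steps, until an unmatched gift is reached. So every matching that misses a slot has an augmenting path of length $O(\log n)$, and Lemma~\ref{lem:short} matches all slots.

The gift matched to a slot is worth at least as much as every gift in the next piece. The first piece carries fractional value at most $(1+\eps)T/\alpha$. Since $8.4(1+\eps)^4<\alpha/2$, each $c\in W$ receives at least
\[
\frac1{1+\eps}\Bigl(\frac\beta{1+\eps}-(1+\eps)\frac T\alpha\Bigr)=\frac T{8.4(1+\eps)^4}-\frac T\alpha\ge\frac T\alpha.\qedhere
\]
\end{proof}

\subsection{Proof of the Approximation Factor}

For $X\subseteq\cC$, let $\df(X)$ be the number of children that a maximum matching between $X$ and $\cB$ leaves unmatched. An \emph{$\eta$-matcher} is an algorithm that, given $X$ and $\cB$, w.h.p.\ returns a matching between them that leaves at most $(1+\eta)\df(X)$ children of $X$ unmatched. Section~\ref{sec:solver} proves the following.

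\begin{lemma}[Fractional Solution]\label{lem:solver}
If $T\le\OPT$, then w.h.p.\ we can compute a token solution using $\Ot(\sqrt n+D)$ rounds and $\polylog n$ calls to an $\eta$-matcher, where $\eta=\Theta(1/\log^2n)$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:boost} and~\ref{thm:uncond}(a)]
We may assume $\OPT>0$. Round the values down to $O(\log n)$ bits, losing at most a factor $1+\eps$. For each of the $O(\log n)$ powers $T$ of $1+\eps$ in the relevant range, run Lemmas~\ref{lem:solver} and~\ref{lem:round}. Stop each run at its time bound, evaluate its output in $O(D)$ rounds, and keep the best assignment. The approximation factor is at most $\alpha(1+\eps)^2<17$.

A maximum matching algorithm is an $\eta$-matcher, which gives Theorem~\ref{thm:main}. The matchers of Lemmas~\ref{lem:blackbox} and~\ref{lem:exact} give Theorems~\ref{thm:boost} and~\ref{thm:uncond}(a).
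\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncond}(b)]
Proceed in the same way, with Corollary~\ref{cor:excuse} in place of Lemma~\ref{lem:solver}. Discard the fictitious gifts, and keep the run with the largest $T$ that leaves at most $\sqrt n$ children below $T/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncond}(c)]
The Cycle Rounding Lemma of~\cite[Section~2]{source} takes edge weights in $[0,1]$ on a bipartite network. In $\Oh(\sqrt n+D)$ rounds, it returns weights in $[0,1]$ with the same sum at every node whose non-integral edges form a forest. This lemma is not affected by Appendix~\ref{app:gap}. Applied to $x$, it preserves all $p_c$. Edges of value $1$ are isolated in the support, so the support becomes a forest.

A child $c$ with $p_c>0$ gives each token of $s$ the weight $y_{cs}/p_c\le1$. By Lemma~\ref{lem:tokens}(1), w.h.p.\ these weights sum to at least $m$. Scaled down to sum $m$, they are the marginals of a distribution $\mu_c$ over bundles. A token of $s$ has load at most $\sum_cy_{cs}\le1$. So we have a token solution, and Lemma~\ref{lem:round} applies.
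\end{proof}

\section{Lower Bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Alice and Bob hold non-empty sets $A,B\subseteq\{0,1\}^k$. Deciding whether they intersect takes $\Omega(2^k)$ bits of communication, even with randomization~\cite{Razborov}. We pass an index in binary across a small cut, as in~\cite{ACK}.

\emph{Construction.}
A \emph{gate} has two input gifts $i_1,i_2$ and a new output gift $o$, all of value $2$. It has four gifts $s_1,s_2,s_1',s_2'$ of value $1$ and three children. One child desires $o,s_1,s_2$, and for $a=1,2$ one child desires $i_a,s_a,s_a'$. The three children can each get value $2$ using $o$ and neither input. Without $o$, they can do so if and only if they get both inputs.

For $j\in[k]$ and $t\in\{0,1\}$, create gifts $a_{j,t}$ and $b_{j,t}$ of value $2$, and a child $z_{j,t}$ who desires $a_{j,t}$ and $b_{j,1-t}$. For every $w\in\{0,1\}^k$, Alice builds a balanced binary tree of gates whose inputs are $a_{1,w_1},\dots,a_{k,w_k}$. One further child desires the final outputs of the trees with $w\in A$. Bob does the same with $B$ and the gifts $b_{j,t}$. The graph has $n=\Theta(k2^k)$ nodes and diameter $O(\log k)$.

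\emph{Hardness.}
Suppose that every child gets at least $2$. Then there are $w\in A$ and $w'\in B$ such that gates consume all $a_{j,w_j}$ and all $b_{j,w'_j}$. The child $z_{j,w_j}$ must get $b_{j,1-w_j}$, so $w'_j=w_j$ for all $j$. Conversely, let $w\in A\cap B$. Give the two trees of $w$ their inputs, let all other gates keep their outputs, and give each $z_{j,t}$ its remaining gift. Then every child gets $2$.

Thus $\OPT\ge2$ if the sets intersect, and $\OPT\le1$ otherwise. A factor below $2$ distinguishes the two cases. Alice also simulates the children $z_{j,t}$, so only $2k$ edges join the two sides. A round costs $O(k\log n)$ bits, and two more bits evaluate the output. Hence $\Omega(2^k/(k\log n))=\Omega(n/\log^3n)$ rounds are needed.
\end{proof}

\section{Solver for the Token LP}\label{sec:solver}

This section proves Lemma~\ref{lem:solver}. Write $d(S)=\df(\cC\setminus S)$. The sets of children that can be matched into $\cB$ form a transversal matroid, and $\df$ is its nullity function. This gives two properties.
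\begin{enumerate}
\item[(D1)] Adding one child to $S$ lowers $d(S)$ by $0$ or $1$.
\item[(D2)] If adding $c$ does not lower $d(S)$, then it does not lower $d(S')$ for any $S'\supseteq S$.
\end{enumerate}
Fix an optimal assignment, and let $W^*$ be the set of children who get no big gift in it. Then $d(W^*)=0$. Since $T\le\OPT$, Lemma~\ref{lem:tokens}(1) shows that w.h.p.\ the children $c\in W^*$ have pairwise disjoint bundles $B_c^*$.

\subsection{Algorithm}

An \emph{option} is a pair of a child and one of its bundles. There are at most $n(nm)^m$ options. Choose $L=\Theta(\log^2n)$ so that $2^L$ exceeds this number by a large polynomial factor, and set
\[
\eta=\frac{\eps}{4(2L+1)},\qquad K=\lceil200\log_{1+\eps}(nm)\rceil,\qquad J=\lceil1.01K\rceil .
\]
Every token has a \emph{price}, initially $1$. The price $\pi(B)$ of a bundle is the sum of its token prices. \emph{Buying} an option multiplies the prices of its tokens by $1+\eps$. Tokens may be bought repeatedly, and prices are never reset. They are communicated as exponents.

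The algorithm makes $K$ \emph{passes}. A pass maintains the set $W$ of children who have bought in this pass, and a matching $M$ between $\cC\setminus W$ and $\cB$. Both are initially empty. The remaining children form the set $F$ of \emph{holes}. Note that $d(W\cup F)=0$, and so $d(W)\le|F|$.

A pass consists of \emph{stages} $j=0,\dots,J$. In stage $j$, an option is \emph{cheap} if its current price is at most $(1+\eps)^j$. For a set $R$ of options, let $Y(R)$ be the set of children outside $W$ who have a cheap option in $R$. A \emph{step with $R$} does the following, where $Y=Y(R)$.
\begin{enumerate}
\item Call the matcher on $\cC\setminus(W\cup Y)$ to obtain $M'$. Switch $M$ along every path of $M\triangle M'$ that starts at a hole.
\item Every hole in $Y$ \emph{picks} one of its cheap options in $R$.
\item Among the picked options that are still cheap and not yet bought, buy a maximal family with disjoint bundles, and move the buyers from $F$ to $W$. Repeat until no such option is left.
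\end{enumerate}
A stage consists of $\lceil\log_2n\rceil+1$ \emph{phases}. In a phase, the children locally sample sets $R_0\subseteq\dots\subseteq R_L$. Here $R_L$ is the set of all options, and $R_i$ keeps each element of $R_{i+1}$ independently with probability $1/2$. Then, for $i=0,\dots,L$, \emph{batch} $i$ performs $\lceil3L/\eta\rceil$ steps with $R_i$.

\subsection{Correctness}

A switched path covers the hole at which it starts. It creates at most one new hole, and that hole is unmatched in $M'$. So $|F|$ never grows during a pass, and after switching, all holes are unmatched in $M'$. Let $f$ be the number of holes at the start of the current phase. Since $d(W\cup Y)\le f$, after switching we have
\begin{equation}\label{eq:outside}
|F\setminus Y|\le d(W\cup Y)+\eta f .
\end{equation}
This is the only property of the matcher that we use.

\begin{lemma}\label{lem:stage}
W.h.p., every stage ends with $|F|\le(1+\eps)\,d(W\cup Y(R_L))$.
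\end{lemma}
\begin{proof}
Fix the state at the start of a phase with $f\ge1$. We show by induction that batch $i$ ends with
\begin{equation}\label{eq:batch}
|F|\le d(W\cup Y(R_i))+(2i+1)\eta f .
\end{equation}
During batch $i$, the set $W\cup Y(R_i)$ does not grow, because prices only rise and all buyers come from $Y(R_i)$. It thus suffices that \eqref{eq:batch} holds at some moment of the batch. For $i=0$ it follows from~\eqref{eq:outside}, since w.h.p.\ $R_0=\emptyset$.

\emph{Few options are useful.}
Let $W_0$, $F_0$ and $Y_0$ be the sets $W$, $F$ and $Y(R_i)$ at the end of batch $i$. Build $A\subseteq Y_0$ by adding children as long as one of them lowers $d(W_0\cup A)$. Then $|A|\le d(W_0)\le f$, and $d(W_0\cup A)=d(W_0\cup Y_0)$ by (D2). Call an option \emph{useful} if it is cheap at the end of batch $i$ and its child lowers $d(W_0\cup A)$. No useful option lies in $R_i$.

The set of useful options is determined by $A$ and by the at most $f$ purchases made so far in this phase. So it is one of at most $2^{2Lf}$ sets that are fixed before the sampling. A fixed set has at least $3Lf$ elements in $R_{i+1}$ and none in $R_i$ with probability at most $2^{-3Lf}$. Hence, with probability at least $1-2^{-L}$, fewer than $3Lf$ options of $R_{i+1}$ are useful.

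\emph{Some step picks few of them.}
No option is picked twice in batch $i+1$, since a picked option is bought or stops being cheap. So in some step of this batch, the set $F_1$ of holes that pick a useful option has size at most $\eta f$. Consider that step just before its purchases.

An option that is cheap now was cheap at the end of batch $i$. So the holes in $Y\setminus F_1$ do not lower $d(W_0\cup A)$. From $d(W\cup F)=0$ and (D2), we get $d(W\cup A\cup F_1\cup(F\setminus Y))=0$. By (D1),
\[
d(W_0\cup A)\le|W\setminus W_0|+|F_1|+|F\setminus Y| .
\]
Every purchase removes a hole, so the induction hypothesis gives
\[
|F|+|W\setminus W_0|\le|F_0|\le d(W_0\cup A)+(2i+1)\eta f .
\]
Together with~\eqref{eq:outside}, these inequalities yield~\eqref{eq:batch} for $i+1$.

\emph{Combining the phases.}
Write $d^*=d(W\cup Y(R_L))$. By~\eqref{eq:batch}, a phase ends with $|F|\le d^*+\eps f/4$. So either $|F|<f/2$, or $|F|\le d^*/(1-\eps/2)\le(1+\eps)d^*$. The second inequality persists, because $d^*$ does not decrease during a stage. If the first one holds in every phase, no hole remains.
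\end{proof}

\begin{lemma}\label{lem:prices}
W.h.p., every pass ends without holes, and every token is bought at most $1.01K$ times in total.
\end{lemma}
\begin{proof}
Fix a pass. Let $\Phi$ and $\Phi'$ be the sums of all token prices before and after it, and let $\pi'$ denote the prices after it. Put $H(\lambda)=|\{c\in W^*:\pi'(B_c^*)>\lambda\}|$.

At the end of stage $j$, every $c\in W^*$ with $\pi'(B_c^*)\le(1+\eps)^j$ lies in $W\cup Y(R_L)$. By $d(W^*)=0$, (D1) and Lemma~\ref{lem:stage}, the stage ends with
\begin{equation}\label{eq:holes}
|F|\le(1+\eps)H\bigl((1+\eps)^j\bigr).
\end{equation}
This also bounds the number of purchases after stage $j$.

Given $\lambda\ge1$, let $j=\lfloor\log_{1+\eps}\lambda\rfloor$. A purchase at a price above $\lambda$ happens after stage $j$. So there are at most $(1+\eps)H(\lambda/(1+\eps))$ such purchases. The same bound holds for $\lambda<1$, because nothing is cheap in stage $0$. A purchase raises the sum of prices by $\eps$ times the price paid. Since the $B_c^*$ are disjoint,
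\[
\Phi'-\Phi\le\eps\int_0^\infty(1+\eps)H\Bigl(\frac\lambda{1+\eps}\Bigr)d\lambda
=\eps(1+\eps)^2\sum_{c\in W^*}\pi'(B_c^*)\le\eps(1+\eps)^2\Phi' .
\]
For $\eps=10^{-3}$, this gives $\Phi'\le(1+\eps)^{1.005}\Phi$. Hence the sum of prices never exceeds $nm(1+\eps)^{1.005K}\le(1+\eps)^{1.01K}$. This bounds the number of purchases of each token. It also shows $H((1+\eps)^J)=0$, so by~\eqref{eq:holes} no hole survives stage $J$.
\end{proof}

\subsection{Removing Cycles and Round Complexity}

The next lemma combines dependent rounding~\cite{GKPS} with cycle space sampling~\cite{PT}.

\begin{lemma}\label{lem:cycles}
Let $x$ be a fractional matching in $G$ whose values are multiples of $1/K$. In $\Ot(\sqrt n+D)$ rounds, we can w.h.p.\ make its support a forest without changing the sum at any node.
\end{lemma}
\begin{proof}
Repeat the following. Compute a spanning forest of the support. Select each other support edge with probability $1/2$, and use subtree parities to select the forest edges that make all degrees even. The result is a uniformly random even subgraph, so it contains each edge on a cycle with probability $1/2$. Every node pairs up its selected edges. This splits the at most $Kn$ selected edges into closed trails, which we orient. For one global random sign $\xi\in\{\pm1\}$, add $\xi/K$ to the edges directed towards gifts and subtract it from the other selected edges.

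Sums are preserved, values stay in $[0,1]$, and the support only shrinks. While an edge $e$ lies on a cycle, $x_e^2$ grows by $1/(2K^2)$ per iteration in expectation. So, from any state, $e$ stays on a cycle for at most $2K^2$ iterations in expectation. By Markov's inequality, every block of $4K^2$ iterations ends this with probability at least $1/2$. After $O(K^2\log n)$ iterations, w.h.p.\ no cycle is left.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:solver}]
Let $x$ be the average of the final matchings of the $K$ passes. By Lemma~\ref{lem:prices}, child $c$ buys in exactly $p_cK$ passes. Let $\mu_c$ be uniform over these purchases. Every token has load at most $1.01$, so Lemma~\ref{lem:cycles} yields a token solution.

There are $\polylog n$ steps. Each calls the matcher once and switches paths in $\Ot(\sqrt n+D)$ rounds. A maximal family of disjoint bundles is found w.h.p.\ in $\polylog n$ rounds by Luby's algorithm~\cite{Luby}, in which each gift reports the best priority on each of its tokens. Every repetition raises a token price of each picked option that remains, so $mJ+1$ repetitions suffice.
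\end{proof}

\begin{corollary}\label{cor:excuse}
If $T\le\OPT$, then in $\Ot(\sqrt n+D)$ rounds we can w.h.p.\ compute a token solution for an instance in which at most $\sqrt n$ children have an additional, fictitious private big gift.
\end{corollary}
\begin{proof}
Replace the matcher by Lemma~\ref{lem:additive} with $\Delta=\eta\sqrt n/K$. End a pass as soon as a phase would start with $f<\sqrt n/K$, and match the remaining holes to fictitious gifts. All phases that are executed satisfy~\eqref{eq:outside}. Hence \eqref{eq:holes} holds for every completed stage, and no purchases follow the other stages of that pass. The rest of the proof is unchanged.
\end{proof}

\section{Computing the Matchings}\label{sec:match}

\subsection{An Unconditional Matcher}

\begin{lemma}\label{lem:additive}
For $\log^2n\le\Delta\le n$, in $\Ot(n/\Delta)$ rounds we can w.h.p.\ compute a matching of a subgraph of $G$ whose size is within $\Delta$ of the maximum.
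\end{lemma}
\begin{proof}
For $\delta\ge1/\poly n$, Cohen and Roghani~\cite{CR} compute a $(1-\delta)$-approximate fractional matching in $O(\log n/\delta)$ rounds of \CONGEST. Take $\delta=\Delta/(4n)$. We round as in~\cite{Fischer,AKO}. First round down to multiples of $2^{-b}$, where $b=\lceil2\log_2n\rceil$. This loses at most $1$.

For $j=b,\dots,1$, call an edge odd if its value is an odd multiple of $2^{-j}$. There are at most $2^jn$ odd edges. Every node pairs up its odd edges, leaving at most one unpaired, which splits them into trails. Cut each odd edge with probability $q=\Delta/(8bn)$, and decrease it by $2^{-j}$ if it is cut. W.h.p., the remaining trails have length $O(\log n/q)$. The closed ones have even length. Along each trail, alternately add and subtract $2^{-j}$, starting with an addition.

The sum at a node can grow only through its unpaired edge, and then that sum was at most $1-2^{-j}$. W.h.p., at most $2q2^jn+O(\log n)$ edges are cut for each $j$. So the cuts lose at most $\Delta/4+O(\log n)$ in total, and the result is integral.
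\end{proof}

\begin{lemma}\label{lem:exact}
A maximum matching of a subgraph of $G$ can be computed w.h.p.\ in $\Ot(n^{3/4}+n^{7/10+o(1)}D^{1/5}+\sqrt{nD})$ rounds.
\end{lemma}
\begin{proof}
Exact single-source distances in directed graphs with non-negative, polynomially bounded integer weights take $\Ot(S)$ rounds w.h.p., where $S=\sqrt n+D+n^{2/5+o(1)}D^{2/5}$~\cite{CF,RHMGZ}. One such computation finds an augmenting path. Direct the unmatched edges of the subgraph towards gifts and the matched edges towards children, with weight $1$. Add a copy of a BFS tree of $G$ with weight $0$, directed away from the source, and arcs of weight $1$ from this copy to the unmatched children. All other edges get weight $3n$. An unmatched gift at distance at most $n$ ends an augmenting path, which we mark in the forest of predecessors.

Apply Lemma~\ref{lem:additive} with $\Delta=\max\{\log^2n,\sqrt{n/S}\}$ and augment at most $\Delta$ times. This takes $\Ot(\sqrt{nS})$ rounds.
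\end{proof}

\subsection{A Matcher from Any Approximation}

\begin{lemma}\label{lem:blackbox}
Let $\mathcal A$ be an algorithm as in Theorem~\ref{thm:boost}, and let $1/\polylog n\le\eta\le1$. Then there is an $\eta$-matcher that takes $\Ot(\kappa(O(n))^2(\sqrt n+D))$ rounds.
\end{lemma}
\begin{proof}
Compute a BFS tree of $G$ and an integer $\tau=\Theta(\sqrt n+D)$ with $\tau\ge\sqrt n+D$. For a sufficiently large absolute constant $C$, set
\[
P=\lceil2C\kappa(Cn)\rceil,\qquad U=\frac n{P\tau\log n},\qquad\Delta=\frac{\eta U}2 .
\]
If $\Delta<\log^2n$, then $P\tau=\widetilde\Omega(n)$ and Lemma~\ref{lem:exact} is fast enough. So assume $\Delta\ge\log^2n$.

\emph{Step 1: Few candidates.}
Apply Lemma~\ref{lem:additive} to $G[X\cup\cB]$, in $\Ot(P\tau)$ rounds. Call the $u$ unmatched children of $X$ \emph{candidates}. If $u=0$, we are done. If $u>U$, then $\df(X)\ge u-\Delta\ge(1-\eta/2)u$, and we are done as well. Otherwise, $u\le\sqrt n$. We make the candidates known to all nodes, ordered by their first visits in an Euler tour of the BFS tree. Augmenting never unmatches a child, so some maximum matching misses only candidates.

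\emph{Step 2: A virtual instance.}
Let $\cT$ be a balanced binary tree whose leaves are the candidates in this order. Each vertex of $\cT$ is \emph{hosted} by its first candidate. Subdivide each edge of $\cT$ into $P$ edges, and call all vertices of the resulting tree \emph{sites}. A subdividing site belongs to the lower endpoint of its edge and has the same host.

For $z\in\{0,\dots,u\}$, we extend $G[X\cup\cB]$ to an instance $G_z$ with unit values. To \emph{link} two gifts means to add a child who is adjacent to both and to a new private gift.
\begin{itemize}
\item Every candidate starts its own \emph{lane}, a path that alternates between new gifts and new children. The lane has one gift in each site from the candidate's leaf to the root. The first of these is adjacent to the candidate. Consecutive ones are joined by paths with $2\tau+1$ inner nodes. After the gift in the root site, the lane ends with one more child.
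\item The root site has $z$ \emph{spare} gifts, adjacent to the last child of every lane.
\item Every node $v$ of $G$ creates a \emph{backbone} gift $\gamma_v$. We link these along the BFS tree, and link each $b\in\cB$ to $\gamma_b$.
\item Every site has a \emph{hub} gift. It is linked to the lane gifts of the site and to the backbone gift of the host.
\end{itemize}
The children in links can always take their private gifts. A lane has equally many new gifts and new children, so a candidate can take a lane gift exactly if the last child of that lane gets a spare gift. Hence $G_z$ has an assignment of positive value if and only if $z\ge\df(X)$. Any such assignment leaves at most $z$ children of $X$ without a gift from $\cB$.

The instance has at least $n$ and at most $O(n+uP\tau\log n)\le Cn$ nodes. Every node is within distance $O(\tau)$ of the backbone, so the diameter is at most $C\tau$. Thus $\mathcal A$ finishes on $G_z$ within $P\tau$ rounds. A binary search over $z$, in which we check each output in $O(D)$ rounds, yields a maximum matching.

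\emph{Step 3: Simulating $\mathcal A$.}
Let the \emph{inner graph} consist of the new nodes of the lanes, the spare gifts, the hubs, and the links between hubs and lanes. All nodes of $G$ know this graph. The remaining, \emph{outer} nodes are simulated directly on $G$ with constant overhead. Each site has at most two edges to outer nodes: one towards the backbone and, at a leaf, one to the candidate. Their outer endpoints are simulated by the host of the site. We call the messages that enter the inner graph over these edges \emph{inputs}.

Split the execution into $P$ \emph{epochs} of $\tau$ rounds. The state of an inner node after round $r$ depends only on random bits and on the inputs that entered by round $r-\delta$ at distance $\delta$ from it, for $\delta\ge0$. Here distances are taken in the inner graph. Sites at distance $k\ge1$ in the subdivided tree are more than $k\tau$ apart in the inner graph. So, to run a site during an epoch, its host needs only two things: the inputs of that site, which the host produces itself, and the inputs from \emph{earlier} epochs of the sites within distance $P$. These sites belong to vertices within distance two in $\cT$.

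After each epoch, every vertex of $\cT$ therefore sends the $O(P\tau)$ new inputs of its sites to the vertices within distance two. We route each edge of $\cT$ along the BFS tree. The edges on one level of $\cT$ correspond to disjoint segments of the Euler tour, so each edge of $G$ lies on $O(\log n)$ routes. With pipelining, an epoch takes $\Ot(P\tau)$ rounds, and the whole execution takes $\Ot(P^2\tau)$.

Finally, the hosts must agree on the random bits of the inner nodes. We use Newman's argument~\cite{Newman}. There are only $2^{\poly n}$ possible virtual instances. By a Chernoff bound and a union bound, there is a list of $\poly n$ assignments of random strings to identifiers such that, on every instance, $\mathcal A$ succeeds w.h.p.\ with a random entry. The list depends only on $n$, so it suffices to broadcast a random index.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACK} A.~Abboud, K.~Censor-Hillel, S.~Khoury. Near-linear lower bounds for distributed distance computations, even in sparse networks. DISC 2016.
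\bibitem{AKO} M.~Ahmadi, F.~Kuhn, R.~Oshman. Distributed approximate maximum matching in the CONGEST model. DISC 2018.
\bibitem{AJJST} S.~Assadi, A.~Jambulapati, Y.~Jin, A.~Sidford, K.~Tian. Semi-streaming bipartite matching in fewer passes and optimal space. SODA 2022.
\bibitem{BGR} \'E.~Bamas, P.~Garg, L.~Rohwedder. The submodular Santa Claus problem in the restricted assignment case. ICALP 2021.
\bibitem{BS} N.~Bansal, M.~Sviridenko. The Santa Claus problem. STOC 2006.
\bibitem{BGW} A.~Bernstein, A.~Gupta, Z.~Wang. Distributed load balancing on unrelated machines. arXiv:2607.10075, 2026.
\bibitem{BD} I.~Bez\'akov\'a, V.~Dani. Allocating indivisible goods. SIGecom Exchanges, 2005.
\bibitem{BJMY} J.~Blikstad, Y.~Jiang, S.~Mukhopadhyay, S.~Yingchareonthawornchai. Global vs.\ s-t vertex connectivity beyond sequential: almost-perfect reductions and near-optimal separations. arXiv:2503.20366, 2025.
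\bibitem{BH} K.~Boehmer, C.-C.~Huang. Integrality gap of 3.4 for Santa Claus: a topology-based analysis. arXiv:2611.15392, 2026.
\bibitem{CF} N.~Cao, J.~Fineman. Parallel exact shortest paths in almost linear work and square root depth. SODA 2023.
\bibitem{CM} S.-W.~Cheng, Y.~Mao. Restricted max-min allocation: integrality gap and approximation algorithm. Algorithmica, 2022.
\bibitem{Clarkson} K.~Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. J.~ACM, 1995.
\bibitem{CR} E.~Cohen, M.~Roghani. Optimal LCA and sublinear estimation for bipartite matching in $\Delta^{O(1/\eps)}$ queries. arXiv:2611.06024, 2026.
\bibitem{DasSarma} A.~Das Sarma, S.~Holzer, L.~Kor, A.~Korman, D.~Nanongkai, G.~Pandurangan, D.~Peleg, R.~Wattenhofer. Distributed verification and hardness of distributed approximation. SIAM J.~Comput., 2012.
\bibitem{DRZ} S.~Davies, T.~Rothvoss, Y.~Zhang. A tale of Santa Claus, hypergraphs and matroids. SODA 2020.
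\bibitem{Feige} U.~Feige. On allocations that maximize fairness. SODA 2008.
\bibitem{Fischer} M.~Fischer. Improved deterministic distributed matching via rounding. Distributed Computing, 2020.
\bibitem{GKPS} R.~Gandhi, S.~Khuller, S.~Parthasarathy, A.~Srinivasan. Dependent rounding and its applications to approximation algorithms. J.~ACM, 2006.
\bibitem{GK} N.~Garg, J.~K\"onemann. Faster and simpler algorithms for multicommodity flow and other fractional packing problems. SIAM J.~Comput., 2007.
\bibitem{HSS} B.~Haeupler, B.~Saha, A.~Srinivasan. New constructive aspects of the Lov\'asz Local Lemma. J.~ACM, 2011.
\bibitem{HS} D.~Harris, A.~Srinivasan. The Moser--Tardos framework with partial resampling. J.~ACM, 2019.
\bibitem{KP} S.~Kutten, D.~Peleg. Fast distributed construction of small $k$-dominating sets and applications. J.~Algorithms, 1998.
\bibitem{LPP} Z.~Lotker, B.~Patt-Shamir, S.~Pettie. Improved distributed approximate matching. J.~ACM, 2015.
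\bibitem{Luby} M.~Luby. A simple parallel algorithm for the maximal independent set problem. SIAM J.~Comput., 1986.
\bibitem{MT} R.~Moser, G.~Tardos. A constructive proof of the general Lov\'asz Local Lemma. J.~ACM, 2010.
\bibitem{Newman} I.~Newman. Private vs.\ common random bits in communication complexity. Inf.\ Process.\ Lett., 1991.
\bibitem{PT} D.~Pritchard, R.~Thurimella. Fast computation of small cuts via cycle space sampling. ACM Trans.\ Algorithms, 2011.
\bibitem{Razborov} A.~Razborov. On the distributional complexity of disjointness. Theor.\ Comput.\ Sci., 1992.
\bibitem{RHMGZ} V.~Rozho\v n, B.~Haeupler, A.~Martinsson, C.~Grunau, G.~Zuzic. Parallel breadth-first search and exact shortest paths and stronger notions for approximate distances. STOC 2023.
\bibitem{ST} D.~Shmoys, \'E.~Tardos. An approximation algorithm for the generalized assignment problem. Math.\ Program., 1993.
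\bibitem{source} T.~de Vos \textcircled{r} L.~Wennmann \textcircled{r} M.~Baumecker \textcircled{r} Y.~Maus \textcircled{r} F.~Schager. Distributed Santa Claus via global rounding. arXiv:2604.27983, 2026.
\end{thebibliography}

\appendix

\section{Approximate LP Solutions Do Not Suffice}\label{app:gap}

A mixed packing and covering solver needs non-negative coefficients. It therefore sees the first constraint of~\eqref{eq:lp} as $\sum_sv_sy_{cs}+T\sum_bx_{cb}\ge T$. With accuracy $\delta$, it guarantees
\[
\sum_sv_sy_{cs}\ge T(p_c-\delta).
\]
The proof in~\cite[Section~3.3]{source} takes $\delta=1/2$ and continues with
\[
\sum_sv_sy_{cs}\ge\tfrac12Tp_c .
\]
The first inequality does not imply the second for any $\delta>0$. Take a graph with a perfect matching, unit values and $T=1$, so that there are no small gifts. The perfect matching scaled by $1-\delta$ satisfies the first inequality. The second one demands $p_c=0$ for all $c$, which is an exact fractional perfect matching.

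No rounding procedure can absorb a constant $\delta$ in general. On a path with $k+1$ children and $k$ unit gifts, every child can be covered to the extent $k/(k+1)$, although $\OPT=0$. These examples concern the proof. They do not show that the main theorem of~\cite{source} is false.

\section{\CONGEST{} Primitives}

A graph $H$ is \emph{hosted} by $G$ if it has $\Ot(n)$ nodes, each simulated by a node of $G$, adjacent nodes have equal or adjacent hosts, and each edge of $G$ carries $\polylog n$ edges of $H$. Subgraphs of $G$ are examples. So are the trails in Lemma~\ref{lem:cycles}, with one node per pair of edges. The following is standard.

\begin{lemma}\label{lem:forest}
In $\Ot(\sqrt n+D)$ rounds, we can compute a spanning forest of a hosted graph, root each tree at an arbitrary or prescribed node, and compute all subtree sums and root-path sums of $\polylog n$-bit numbers. In particular, all trees can broadcast, aggregate and compute prefix sums in parallel.
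\end{lemma}
\begin{proof}
Join each node of $H$ to its host. The resulting network has $\Ot(n)$ nodes and diameter at most $D+2$, and $G$ simulates it with polylogarithmic overhead. Give the edges of $H$ weight $0$ and all others weight $1$. The algorithm of Kutten and Peleg~\cite{KP} computes a minimum spanning tree and divides it into $\Ot(\sqrt n)$ connected fragments of diameter $\Ot(\sqrt n)$. Its edges of weight $0$ form a spanning forest of $H$.

The fragments cut this forest into pieces of diameter $\Ot(\sqrt n)$. Only $\Ot(\sqrt n)$ pieces are not entire trees. We broadcast how these pieces are connected, together with their aggregates. All remaining work is done inside the pieces.
\end{proof}

\end{document}
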